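\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tb}{\mathfrak{t}}
\newcommand{\ub}{\mathfrak{u}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newenvironment{lead}{\begin{quote}\footnotesize}{\end{quote}}

\begin{document}
\title{Almost all elementary divisors of Gram matrices\\ of arbitrary Specht modules}
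\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every partition $\lambda$ of $n$, almost all elementary divisors of the Gram matrix of the Specht module $S^\lambda$ are determined up to a power saving error in the exponents. Their $p$-adic valuations, which may range over an interval of length about $n/(p-1)$, lie within $n^{5/6+o(1)}$ of the mean value given by the determinant formula of James and Murphy. This holds at all primes simultaneously. If $\lambda$ has $O(\sqrt n)$ rows and columns, the error is at most $n^{3/4+o(1)}p^{-1/2}$. The proof bounds the minors of the Gram matrix by degrees of tableaux, and shows that the degree of a random standard tableau of any given shape is concentrated. A conjecture of K\"unzer and Nebe on symmetric partitions is proved as well.
\end{abstract}

{\footnotesize\parskip0pt\tableofcontents}

\setcounter{section}{-1}
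\section{Introduction}

\subsection{Problem}

Let $\lambda$ be a partition of $n$. Let $S^\lambda$ be the Specht lattice, of rank $n_\lambda$, with the bilinear form for which the tabloids are orthonormal. Write $d_1\,|\,d_2\,|\cdots|\,d_{n_\lambda}$ for the elementary divisors of its Gram matrix, so that
\[
S^{\lambda,\ast}/S^\lambda\;\simeq\;\bigoplus_\nu\Z/d_\nu\Z\;.
\]
{\sc K\"unzer} and {\sc Nebe} \cite{KN} asked for the structure of this group.

The number of $\nu$ with $v_p(d_\nu)=i$ is the dimension of the $i$th Jantzen subquotient of $S^\lambda_{\F_p}$. For $i=0$, these numbers include the dimensions of all simple modules of the symmetric group in characteristic $p$. So an exact answer would settle the main open problem of the subject. We give an asymptotic answer that is valid for all $\lambda$ and all $p$.

\subsection{Known results}

\subsubsection{The determinant}

{\sc James} and {\sc Murphy} \cite{JM} calculated the product of the $d_\nu$, and {\sc Schaper} \cite{Sch} lifted their formula to the Grothendieck group. So the mean value
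\[
m_p\;:=\;\frac1{n_\lambda}\sum_\nu v_p(d_\nu)
\]
is explicitly known; cf.\ (\ref{LemMean}). {\sc Hu} and {\sc Mathas} \cite{HM} expressed the determinant by the degrees of tableaux of {\sc Brundan}, {\sc Kleshchev} and {\sc Wang} \cite{BKW}.

\subsubsection{The range}

Let $H:=n!/n_\lambda$ be the product of the hook lengths, and $h:=\lambda_1+\lambda'_1-1$ the largest of them.

{\bf Proposition} \cite[\S4]{KN}. {\it We have $d_\nu(\lambda)\cdot d_{n_\lambda+1-\nu}(\lambda')=H$.}

Hence
\begin{equation}\label{EqRange}
0\leq v_p(d_\nu)\leq v_p(H)\leq n/(p-1)\;,\qquad\text{and}\quad v_p(d_\nu)=0\ \text{ if } p>h\;.
\end{equation}
If $\lambda$ and $\lambda'$ are $p$-regular, then both $0$ and $v_p(H)$ are attained. The first elementary divisor has been estimated by {\sc James} \cite[10.4]{J}, {\sc Fayers} \cite{F}, and {\sc Jolliffe} and {\sc Martin} \cite{JoM}.

\subsubsection{Particular partitions}

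All $v_p(d_\nu)$ are known for two-row, two-column and hook partitions, and for $p>n-\lambda_1$ \cite{KN}; see also \cite{F}, and \cite{KM} for the Hecke algebra. Except for hooks, the method of \cite{KN} needs the decomposition numbers as input. These behave erratically in general, as the examples of {\sc Williamson} \cite{W} show. We know of no earlier result that locates the bulk of the $v_p(d_\nu)$ within the range (\ref{EqRange}) for a general partition.

\subsubsection{Related work}

Random standard tableaux of a given shape form a determinantal process, by {\sc Gorin} and {\sc Rahman} \cite{GR}. Local limits for dilations of a fixed shape are obtained in \cite{BBFM}, and global fluctuations are studied in \cite{R}. The statistic needed here oscillates on the scale of single nodes and couples distant parts of the diagram, and our estimates have to be uniform in the shape. We do not use these results.

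\subsection{Results}

\subsubsection{Arbitrary partitions}

{\bf Theorem} (\ref{ThMain}). {\it There are absolute constants $C,c>0$ with the following property. For every partition $\lambda$ of $n\geq2$, all but a proportion $C\exp(-c\log^2n)$ of the indices $\nu$ satisfy
\[
|v_p(d_\nu)-m_p|\;\leq\;C(\log n)^C\cdot\min\big\{\,(nh/p)^{1/2},\;n^{5/6}p^{-1/3}\,\big\}
\]
for all primes $p$.}

In other words, almost the whole dimension of $S^\lambda_{\F_p}$ lies in a narrow band of Jantzen subquotients, whose position is read off from the determinant.

\subsubsection{The abelian group}

Let $d:=\prod_pp^{\lfloor m_p\rfloor}$.

{\bf Corollary} (\ref{CorGroup}). {\it For the same indices $\nu$, the numerator and the denominator of $d_\nu/d$ are at most $\exp\big(O(n\log\log n+n\log(h^2/n))\big)$.}

Note that $H\geq\sqrt{n!}$. So if $h\leq n^{1/2+o(1)}$, then almost all cyclic summands of $S^{\lambda,\ast}/S^\lambda$ agree with $\Z/d\Z$ up to factors of order $H^{o(1)}$. For a staircase partition, the elementary divisors run from $1$ to $H$, and almost all of them are close to $\sqrt H$ in this sense (\ref{ExStair}).

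\subsubsection{Minors and random tableaux}

The proof has two parts. The first extends the determinant formula to inequalities for minors of all sizes (\ref{ThMinors}). These say that the $v_p(d_\nu)$ are less spread out than the degrees $\deg_e\tb$ of the standard tableaux, summed over $e=p,p^2,\dots$. The second and main part is the following.

{\bf Theorem} (\ref{ThDeg}). {\it Let $2\leq e\leq n$. For all but a proportion $C\exp(-c\log^2n)$ of the standard $\lambda$-tableaux $\tb$, the degree $\deg_e\tb$ differs from its mean by at most $C(\log n)^C\min\{(n+nh/e)^{1/2},\,n^{5/6}e^{-1/3}\}$.}

We remove the nodes of $\lambda$ one by one and follow the martingale of conditional means. The terms of the determinant formula can be very large, so its increments cannot be estimated directly. Instead, we write them as integrals of quotients $Q(v)/Q(u)$, where $Q$ is a real entire function that vanishes on the $\beta$-numbers. For $v=\bar u$, such a quotient has absolute value $1$, whatever the partition. This is the source of the uniformity.

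\subsubsection{Symmetric partitions}

The following was conjectured in \cite[\S6.1]{KN}. Its proof is independent of the rest.

{\bf Proposition} (\ref{PropSym}). {\it If $\lambda=\lambda'\neq(1)$, then $d_{n_\lambda/2+1}/d_{n_\lambda/2}$ divides the product of the hook lengths on the main diagonal.}

\subsubsection{The scope of the theorem}

No decomposition numbers enter, and none are calculated. The theorem does not give the exact value of any $d_\nu$, nor does it describe the exceptional ones. In particular, it does not determine the dimensions of the simple modules. We do not know whether the exponents $3/4$ and $5/6$ are best possible.

\subsection{Conventions}

{\footnotesize
\begin{itemize}
\item[(i)] The letters $C,c$ in estimates denote positive absolute constants that may change from line to line. We write $X\prec Y$ for $|X|\leq C(\log n)^CY$. A quantity is {\it negligible} if it is at most $C\exp(-c\log^2n)$. In sections \ref{SecPsi} to \ref{SecConc} we assume $n$ to exceed a suitable absolute constant, as we may.
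\item[(ii)] We let $\eps:=(\log n)^{-2}$ and $t_1:=\log^2n$. So $n^{C\eps}$ and $\exp(\eps t_1)$ are bounded. The letter $e$ denotes an integer $\geq2$.
\item[(iii)] The truth value, $1$ or $0$, of an assertion $X$ is written $\{X\}$.
\item[(iv)] The letter $\mu$ denotes a partition whose diagram is contained in that of $\lambda$. The node $A=(a,b)$ has content $c_A=b-a$. If $A$ is removable from $\mu$ and $X$ is a function on partitions, then $\Delta_AX:=X_{\mu-A}-X_\mu$. A subscript $\mu$ is often omitted.
\item[(v)] The {\it beads} of $\mu$ are the numbers $\mu_i-i+\hf$, $i\geq1$. The other elements of $\Z+\hf$ are {\it gaps.} Let $\chi_\mu$ be the indicator function of the beads. For $c\in\Z$, let $\sigma_\mu(c):=\chi_\mu(c-\hf)-\chi_\mu(c+\hf)$. This is $1$ at the content of an addable node, $-1$ at the content of a removable node, and $0$ elsewhere. Its nonzero values alternate.
\item[(vi)] Vertical lines of integration are oriented upwards.
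\end{itemize}}

\section{Minors and degrees}

\begin{lead}
We deform to the Hecke algebra, estimate the minors at each root of unity, and return to $q=1$. The basis in (\ref{LemBasis}) is a simple variant of the graded basis of \cite{BKW}, as lifted in \cite{HM}.
\end{lead}

\subsection{Degrees}

\begin{Definition}\rm
A standard $\lambda$-tableau $\tb$ amounts to a sequence of $n$ steps $\mu\to\mu-A$ that leads from $\lambda$ to $\emptyset$. Summing over these steps, we let
\[
D_k(\tb):=\sum\sigma_{\mu-A}(c_A+k)\quad(k\geq1)\;,\qquad\deg_e\tb:=\sum_{e\,|\,k}D_k(\tb)\;.
\]
\end{Definition}

Up to transposition, $\deg_e$ is the degree of \cite{BKW}. We have $D_k=0$ for $k>n$. Moreover, $\sum_kD_k=0$, since the contribution of a step telescopes to $\chi_{\mu-A}(c_A+\hf)=0$. Hence
\begin{equation}\label{EqG}
\deg_e=\sum_{k=1}^ng(k)D_k\;,\qquad\text{where}\quad g(k):=\{e\,|\,k\}-1/e\quad(k\in\Z)\;.
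\end{equation}

\subsection{The seminormal form}

Let $\mathcal H$ be the Hecke algebra over $\Z[q,q^{-1}]$, with generators $T_k$ satisfying $(T_k-q)(T_k+1)=0$. Write $[a]:=(q^a-1)/(q-1)$. Let $\Lambda$ be Murphy's cell module for $\lambda'$. By transposition, we index its basis by standard $\lambda$-tableaux. Let $\tb_0$ be the $\lambda$-tableau filled column by column, and let $\ell(\tb)$ be the length of the permutation that carries $\tb_0$ to $\tb$.

For fixed $k$, let $\ub^*$ arise from $\ub$ by exchanging $k$ and $k+1$, and let $a(\ub)$ be the content of $k+1$ minus the content of $k$ in $\ub$. We use the following facts \cite[Ch.~3]{Ma}.
\begin{itemize}
\item[(a)] $\Lambda$ carries an invariant symmetric bilinear form with values in $\Z[q,q^{-1}]$. Over $\Q(q)$, it has an orthogonal basis $(f_\tb)$, related to Murphy's basis by a unitriangular matrix. Let $\gamma_\tb:=(f_\tb,f_\tb)$. The vector $f_{\tb_0}$ generates $\Lambda$, and $\gamma_{\tb_0}=\prod_i[\lambda'_i]!$.
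\item[(b)] An element of $\mathcal H$ acts on each $f_\ub$ by $q^{a(\ub)}$, viz.\ a quotient of two consecutive multiplicative Jucys-Murphy elements.
\item[(c)] Let $a=a(\ub)$. The vector $f_\ub T_k+[a]^{-1}f_\ub$ is zero if $\ub^*$ is not standard. Otherwise it is a multiple of $f_{\ub^*}$ of norm $q[a+1][a-1][a]^{-2}\gamma_\ub$, and it equals $f_{\ub^*}$ if $\ell(\ub^*)>\ell(\ub)$.
\end{itemize}
At $q=1$ and twisted by the sign, $\Lambda$ is a lattice in $S^\lambda_\Q$, generated by a vector of norm $\prod_i\lambda'_i!$ that is alternating under the column group of $\tb_0$. The same holds for $S^\lambda$. Such a vector is unique up to a scalar, and so is the invariant form. Therefore these two lattices are isometric.

Let $\mathcal O$ be the localization of $\Q[q]$ at the cyclotomic polynomial $\Phi_e$, with valuation $v$. Then $v(\gamma_\tb)=\deg_e\tb$. Indeed, both sides equal $\sum_i\lfloor\lambda'_i/e\rfloor$ at $\tb_0$, and both increase by $\{e\,|\,a+1\}+\{e\,|\,a-1\}-2\{e\,|\,a\}$ on passing from $\ub$ to a longer standard tableau $\ub^*$.

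\begin{Lemma}\label{LemBasis}
The module $\mathcal O\Lambda$ has a basis $(b_\tb)$ such that $2v\big((b_\tb,b_\ub)\big)\geq\deg_e\tb+\deg_e\ub$.

\rm
Put $N(\sum x_\ub f_\ub):=\min_\ub\,(2v(x_\ub)+v(\gamma_\ub))$, so that $2v((x,x'))\geq N(x)+N(x')$. Let $V_\tb$ be the span of those $f_\ub$ for which $\ub$ and $\tb$ have the same sequence of contents modulo $e$. We construct $b_\tb\in\mathcal O\Lambda\cap V_\tb$ with $N(b_\tb)\geq\deg_e\tb$ such that $b_\tb-f_\tb$ involves only $f_\ub$ with $\ell(\ub)<\ell(\tb)$. By comparison of determinants, these vectors then form a basis.

Start with $b_{\tb_0}:=f_{\tb_0}$. Suppose that $b_\tb$ is constructed, and that $\tb^*$ is standard and longer than $\tb$. For $f_\ub\in V_\tb$, we have $a(\ub)\equiv a:=a(\tb)$ modulo $e$.

If $e$ divides $a$, let $b_{\tb^*}:=b_\tb T_k$. By (c), $T_k$ preserves $V_\tb=V_{\tb^*}$ and lowers $N$ by at most $2$.

Otherwise, the operator $f_\ub\mapsto[a(\ub)]f_\ub$ preserves $\mathcal O\Lambda\cap V_\tb$ by (b), and its eigenvalues there are units. So its inverse $Y$ preserves this lattice, too. Let $b_{\tb^*}:=b_\tb(T_k+Y)$. By (c), $T_k+Y$ maps $V_\tb$ to $V_{\tb^*}$ and raises $N$ by at least $\{e\,|\,a+1\}+\{e\,|\,a-1\}$.

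In both cases, the condition on the lengths follows from (c).
\end{Lemma}

\subsection{Majorization}

\begin{Theorem}\label{ThMinors}
Let $x_{e,1}\leq\dots\leq x_{e,n_\lambda}$ be the numbers $\deg_e\tb$ in increasing order. Let $p$ be a prime and $x_\nu:=\sum_{r\geq1}x_{p^r,\nu}$. Then
\[
v_p(d_1\cdots d_\nu)\;\geq\;x_1+\dots+x_\nu\;,
\]
with equality for $\nu=n_\lambda$. Hence $\sum_\nu\phi(v_p(d_\nu))\leq\sum_\nu\phi(x_\nu)$ for every convex function $\phi$.

\rm
By (\ref{LemBasis}), each $\nu\times\nu$ minor of the Gram matrix of $\Lambda$ has valuation at least $x_{e,1}+\dots+x_{e,\nu}$ at $\Phi_e$. The $\Phi_e$ are monic and pairwise coprime. So if the minor is nonzero, we may divide out all its factors $\Phi_{p^r}$ within $\Z[q,q^{-1}]$. Since $\Phi_{p^r}(1)=p$, specialization gives the inequality. The determinant is $\prod_\tb\gamma_\tb$, and $v_p(\gamma_\tb(1))=\sum_r\deg_{p^r}\tb$, which gives the equality. The last assertion is Karamata's inequality.
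\end{Theorem}

\section{An entire function attached to a partition}\label{SecPsi}

\begin{lead}
The function $G$ below is due to {\sc Kerov} \cite{Ke}. Quotients of characteristic polynomials are a familiar tool for random matrices and partitions \cite{BH,BOS}, and (\ref{LemGen}) is an identity of the kind known as a dynamical loop equation \cite{GH}.
\end{lead}

\subsection{Definition and estimates}

Let
\[
Q_\mu(u):=\frac1{\Gamma(u+\hf)}\prod_{A\in\mu}\frac{u-c_A-\hf}{u-c_A+\hf}\;,\qquad
G_\mu(z):=\frac{Q_\mu(z+\hf)}{Q_\mu(z-\hf)}=\prod_{c\in\Z}(z-c)^{-\sigma_\mu(c)}\;.
\]
The function $Q$ is entire, with simple zeros at the beads. The function $Q^\circ(u):=\cos(\pi u)/Q(u)$ is entire, with simple zeros at the gaps. By \cite{Ke}, $G$ is a convex combination of the functions $(z-c_B)^{-1}$, $B$ addable, and
\begin{equation}\label{EqKerov}
\frac1{G_\mu(z)}=z-\sum_{A\text{ removable}}\frac{R_A}{z-c_A}\;,\qquad\text{where}\quad R_A:=|\mu|\,\frac{n_{\mu-A}}{n_\mu}\;.
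\end{equation}
Let $P(z,c):=\Im z/|z-c|^2$, whose integral over $\Re z$ is $\pi$. For $\Im z\geq1$, we obtain
\begin{equation}\label{EqGb}
|G(z)|\leq1\;,\qquad(n+1)^{-1}\leq|zG(z)|\leq n+1\;,\qquad|G(z)|\sum_AR_AP(z,c_A)\leq1\;,
\end{equation}
the last inequality by taking imaginary parts in (\ref{EqKerov}).

For $x,j\in\C$, put $u:=x+j/2$ and $v:=x-j/2$, and define the entire function
\[
\Psi_\mu(x,j)\;:=\;Q_\mu(v)\,Q^\circ_\mu(u)\;=\;\cos(\pi u)\,Q_\mu(v)/Q_\mu(u)\;.
\]
Directly from the definition,
\begin{equation}\label{EqDelta}
\Delta_A\Psi(x,j)=\frac{j\,\Psi_\mu(x,j)}{(v-c_A-\hf)(u-c_A+\hf)}\;.
\end{equation}
Throughout, we write
\[
j=\alpha+\ii y\;,\qquad\eta:=1+|y|/2+|\Im x|\;,\qquad z:=\Re x+\ii\eta\;,\qquad E(y):=\exp(\pi|y|/2)\;.
\]
Except in (\ref{LemEst}) and in step 1 of (\ref{PropInner}), $x$ is real.

\begin{Lemma}\label{LemEst}
For $|\alpha|\leq1$, we have
\[
|\Psi(x,j)|\leq C\exp(\pi\eta)\,|G(z)|^{-\alpha}\;,\qquad|\Delta_A\Psi(x,j)|\leq C\exp(\pi\eta)\,|G(z)|^{-\alpha}P(z,c_A)\;.
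\]

\rm
Both $Q$ and $Q^\circ$ are real Hadamard products of genus $1$ with real zeros. So their absolute values increase with the distance from the real axis. Hence
\[
|\Psi(x,j)|\;\leq\;|Q(z-\alpha/2)\,Q^\circ(z+\alpha/2)|\;\leq\;\exp(\pi\eta)\,|Q(z-\alpha/2)/Q(z+\alpha/2)|\;.
\]
For imaginary part $\geq1$, the function $(\log Q)''(z)=-\sum_{a\text{ bead}}(z-a)^{-2}$ is bounded by an absolute constant. So the logarithm of the last factor is $-\alpha\Re(Q'/Q)(z)+O(1)$. The case $\alpha=-1$ shows that this is $-\alpha\log|G(z)|+O(1)$.

The same argument applies to (\ref{EqDelta}), whose denominator merely cancels a zero of $Q$ and a zero of $Q^\circ$. It gives the additional factor $C|j|/|z-c_A|^2\leq CP(z,c_A)$.
\end{Lemma}

In particular, by (\ref{EqGb}),
\begin{equation}\label{EqTriv}
\Psi(x,j)\prec E(y)\;,\quad\Delta_A\Psi(x,j)\prec E(y)P(z,c_A)\qquad\text{if }\ |\alpha|\leq\eps,\ \ |x|,|y|\leq2n^3\;.
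\end{equation}

\subsection{Removing nodes at random}

Let $(\mu_t)_{t\geq0}$ be the Markov chain that starts at $\lambda$ and removes each removable node $A$ at rate $R_A$. Its generator is $\Lc:=\sum_AR_A\Delta_A$. Its jumps form a uniformly distributed standard $\lambda$-tableau. Since $\sum_AR_A=|\mu|$, the expected size of $\mu_t$ is $n\exp(-t)$. So the event $\mu_{t_1}\neq\emptyset$ has negligible probability.

We use {\sc Freedman}'s inequality \cite{Fr} in continuous time \cite[Lemma 2.1]{vdG}. If $N$ is a real martingale with $N_0=0$, jumps bounded by $J$ and predictable quadratic variation $\langle N\rangle$, then
\[
\operatorname{Prob}\big(|N_t|\geq x,\ \langle N\rangle_t\leq V\big)\;\leq\;2\exp\big(-x^2/(2V+2Jx)\big)\;.
\]
Taking $x=(\sqrt V+J)\log^2n$, we see that $\langle N\rangle_t\leq V$ implies $N_t\prec\sqrt V+J$ outside a negligible event.

\begin{Lemma}\label{LemGen}
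We have
$\;\displaystyle\Lc\Psi(x,j)=-j\Psi(x,j)-\frac j{j+1}\Big(\Psi(x+\hf,j+1)+\Psi(x-\hf,j+1)\Big)$.

\rm
By (\ref{EqDelta}), partial fractions and (\ref{EqKerov}),
\begin{align*}
\frac{\Lc\Psi}\Psi&=\frac j{j+1}\sum_A\Big(\frac{R_A}{v-\hf-c_A}-\frac{R_A}{u+\hf-c_A}\Big)\\
&=\frac j{j+1}\Big(-(j+1)-\frac{Q(v-1)}{Q(v)}+\frac{Q(u)}{Q(u+1)}\Big)\;.
\end{align*}
Now multiply by $\Psi$ and use $\cos\pi(u+1)=-\cos\pi u$.
\end{Lemma}

\begin{Lemma}\label{LemOcc}
Outside a negligible event, $\int_0^{t_1}|G_{\mu_t}(z)|^{-1}dt\prec|z|+\sqrt n$ for all $z$ with $\Im z\geq1$.

\rm
Fix a content $c$. Let $X_t$ count the nodes of content $c$ removed up to time $t$, so that $X_t\leq\sqrt n$. Let $Y_t$ be the integral up to time $t$ of the rate of such removals. Then $2^{-X_t}\exp(Y_t/2)$ is a martingale. So the probability of $Y_{t_1}>4\sqrt n$ is at most $2^{\sqrt n}\exp(-2\sqrt n)$. We exclude these events for all $|c|\leq n$. Now apply (\ref{EqKerov}) and $\sum_{|c|\leq n}|z-c|^{-1}\prec1$.
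\end{Lemma}

\section{The mean degree}

\begin{lead}
We bound the effect of one step on the conditional mean of the degree by oscillating sums of values of $\Psi$. The starting point (\ref{LemMean}) is a form of the determinant formula of {\sc James} and {\sc Murphy}. We include a proof, since we need this particular form.
\end{lead}

\subsection{A formula}

Let $1\leq k\leq n$, and let $M_k(\mu)$ be the mean of $D_k$ over the standard $\mu$-tableaux. It is characterized by $M_k(\emptyset)=0$ and
\begin{equation}\label{EqRec}
\sum_AR_A\big(\sigma_{\mu-A}(c_A+k)+\Delta_AM_k\big)=0\;.
\end{equation}
By (\ref{ThMinors}), we have $m_p=\sum_kv_p(k)M_k(\lambda)$. For $s\in\Z$, consider the finite sum
\[
\theta_s(\mu)\;:=\sum_{a,b\text{ beads},\ a-b+k=s}\frac{Q(a+k)}{Q'(a)}\cdot\frac{Q(b-k)}{Q'(b)}\;.
\]

\begin{Lemma}\label{LemMean}
We have $M_k(\mu)=\sum_{s\geq1}(k^{-2}-s^{-2})\,\theta_s(\mu)$.

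\rm
Let $N>2n$. For $\beta\in\Z^N$, let $F(\beta):=\prod_{i<l}(\beta_i-\beta_l)/\prod_i\Gamma(\beta_i+1)$ and $|\beta|:=\sum_i\beta_i-\binom N2$. Write $\mathbf e_i$ for the unit vectors. The identity $\sum_rF(\beta-\mathbf e_r)=|\beta|F(\beta)$ that underlies the hook formula holds for all $\beta$. For $\beta_i=\mu_i-i+N$, we have $F(\beta)=n_\mu/|\mu|!$. Put
\[
U(\beta):=\sum_{i\neq l}\{\beta_l-\beta_i>-k\}\,F(\beta-k\mathbf e_i+k\mathbf e_l)\;.
\]
In $\sum_rU(\beta-\mathbf e_r)-|\beta|U(\beta)$, only the terms in which the truth value changes survive. These are $r=i$ with $\beta_i=\beta_l+k$, where it increases, and $r=l$ with $\beta_i=\beta_l+k-1$, where it decreases. In both cases the argument of $F$ is $\beta-\mathbf e_l$ with two entries exchanged. So for $\beta$ belonging to $\mu$,
\[
\sum_rU(\beta-\mathbf e_r)-|\mu|\,U(\beta)\;=\;F(\beta)\sum_AR_A\,\sigma_{\mu-A}(c_A+k)\;.
\]
The function $U$ is alternating, and it vanishes if an entry is negative. So only removable nodes contribute on the left. It also vanishes for $\mu=\emptyset$. By (\ref{EqRec}), we get $M_k=-U/F$.

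Now move beads $x_1=a$ and $x_2=b$ to $y_1=a+k$ and $y_2=b-k$, where $s=a-b+k\geq1$. By Lagrange interpolation, $F$ is multiplied by
\[
\det\Big(\frac{Q(y_i)}{(y_i-x_l)Q'(x_l)}\Big)_{i,l\in\{1,2\}}=\frac{Q(a+k)\,Q(b-k)}{Q'(a)\,Q'(b)}\,(s^{-2}-k^{-2})\;.
\]
The right hand side vanishes for $a=b$, so these terms may be included in the sum.
\end{Lemma}

\subsection{An integral representation}

Fix a removable node $A$ of $\mu$. Let
\[
I_k(j)\;:=\;\sum_{s\in\Z}\frac{\Delta_A\theta_s}{s-j}\;.
\]
Only $|s|\leq3n$ contributes.

\begin{Lemma}\label{LemInt}
The following hold, where $\Re j=\eps$ in {\rm(i)} and {\rm(ii)}.
\begin{itemize}
\item[\rm(i)] $\displaystyle I_k(j)=-\frac{(-1)^k}{\pi\sin\pi j}\int_\R\Delta_A\big(\Psi(x,j)\Psi(x+k,-j)\big)\,dx$.
\item[\rm(ii)] $I_k(j)\prec\min\{1,k/|y|\}$.
\item[\rm(iii)] $\displaystyle\Delta_AM_k+\frac1{2\pi\ii}\int_{\Re j=\eps}I_k(j)\,\frac{dj}{j^2}\;\prec\;\frac1k$.
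\end{itemize}

\rm
Consider the rational function $\rho(u):=Q(u+k)/Q(u)$. We have
\begin{equation}\label{EqRho}
\Psi(x,j)\Psi(x+k,-j)=(-1)^k\cos\pi u\,\cos\pi v\;\frac{\rho(u)}{\rho(v)}\;,\quad
\frac{\rho_{\mu-A}(u)}{\rho_\mu(u)}=1-\frac k{(u+k-c_A-\hf)(u-c_A+\hf)}\;.
\end{equation}
Hence $\Delta_A\big(\rho(u)/\rho(u-j)\big)$ is $O(u^{-2})$ at infinity. Its poles are simple, and lie in $\Z+\hf$ and in $j+\Z+\hf$. Let $\tilde I(j)$ be the sum of the residues of the first kind, so that those of the second kind sum to $-\tilde I(j)$. Expanding $1/\rho$ in partial fractions shows that $\tilde I-I_k$ is a polynomial in $j$.

The integrand in (i) is entire, so we may move the path above all these poles. Write
\[
\cos\pi u\,\cos\pi v=\hf\cos\pi j+\tfrac14\exp(\ii\pi(2u-j))+\tfrac14\exp(-\ii\pi(2u-j))\;.
\]
The first two terms contribute zero, as we see on closing the path upwards. Closing it downwards, the third contributes
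\[
-\tfrac{\pi\ii}2\big(-\exp(\ii\pi j)+\exp(-\ii\pi j)\big)\tilde I(j)=-\pi\sin(\pi j)\,\tilde I(j)\;.
\]
This proves (i) for $\tilde I$.

On the line $\Re j=\eps$, we have $1/\sin\pi j\prec E(y)^{-2}$. By (\ref{EqGb}), the quotient of any two of the values of $G_\mu$ and $G_{\mu-A}$ at $z$ and $z+k$ is at most $(n+1)^3$ in absolute value. So the powers of $G$ from (\ref{LemEst}) cancel up to a bounded factor, and the product rule gives
\begin{equation}\label{EqProd}
\Delta_A\big(\Psi(x,j)\Psi(x+k,-j)\big)\prec E(y)^2\big(P(z,c_A)+P(z+k,c_A)\big)
\end{equation}
for all real $x$ and $y$, one summand for each term of the product rule. Thus $\tilde I\prec1$. For $|y|\geq4k$, the last fraction in (\ref{EqRho}), taken at $u$ or at $v$, is at most $1/4$ in absolute value, and its absolute integral over $x$ is at most $2\pi k/|y|$. Thus $\tilde I\prec k/|y|$. In particular, $\tilde I$ vanishes at infinity, whence $\tilde I=I_k$. This proves (i) and (ii).

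By residues, the integral term in (iii) is $\sum_{s\geq1}s^{-2}\Delta_A\theta_s$. By (\ref{LemMean}), it remains to show that $\sum_{s\geq1}\Delta_A\theta_s\prec k$. Let $X(j):=jI_k(j)$. Then
\[
\sum_{s\geq1}\Delta_A\theta_s\;=\;-\hf X(\infty)+\frac1{2\pi\ii}\;\text{p.v.}\!\int_{\Re j=\eps}I_k(j)\,dj\;.
\]
By (ii), $X\prec k$ on the line. To the right of the line, apply the maximum principle to $X(j)\prod_{s=1}^{3n}\frac{j-s}{j+s-2\eps}$, and argue likewise to the left. These Blaschke products are bounded below for $|j|\geq n^2$. So there we have $X\prec k$, and hence $X(j)-X(\infty)\prec kn^2/|j|$. Therefore the part $|y|\geq n^2$ of the principal value is $\prec k$. By (ii), so is the part $|y|\leq n^2$.
\end{Lemma}

\subsection{The increments}

Let
\begin{gather*}
\delta(\mu,A):=\sum_{k=1}^ng(k)\big(\sigma_{\mu-A}(c_A+k)+\Delta_AM_k\big)\;,\\
S^\pm_\mu(x,j):=\sum_{k=1}^ng(k)(-1)^k\Psi_\mu(x\pm k,j)\;,\qquad
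Z_\mu(x,j):=\frac{|S^+_\mu(x,j)|+|S^-_\mu(x,j)|}{(1+|y|)E(y)}\;.
\end{gather*}
We call $(x,j)$ {\it admissible} if $x\in[-n^3,n^3]$, $|y|\leq n$ and $|\alpha|\leq\eps\leq|j|$. Only admissible pairs occur in the following estimate.

\begin{Proposition}\label{PropInc}
We have
\begin{align*}
\delta(\mu,A)\;\prec\;1&+\sum_{\alpha=\pm\eps}\;\int_{-n}^n\int_{-n^3}^{n^3}P(z,c_A)\,Z_\mu(x,\alpha+\ii y)\,\frac{dx\,dy}{1+|y|}\\
&+\sum_{x=c_A\pm1/2}\;\int_0^{2\pi}Z_\mu(x,\eps\exp(\ii\vartheta))\,d\vartheta\;.
\end{align*}

\rm
For $x\in\Z+\hf$, differentiation of $Q(v)Q^\circ(u)$ gives $\partial_j\Psi(x,0)=\pi\sin(\pi x)(\chi(x)-\hf)$. So by Cauchy's formula, $\sum_kg(k)\sigma_\mu(c_A+k)$ is $\prec$ the last sum. Replacing $\sigma_\mu$ by $\sigma_{\mu-A}$ affects only the term $k=1$.

By (\ref{LemInt} iii), it remains to estimate $\int\sum_kg(k)I_k(j)\,j^{-2}dj$ along $\Re j=\eps$. By (\ref{LemInt} i) and the product rule,
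\[
\sum_kg(k)I_k(j)=-\frac1{\pi\sin\pi j}\int_\R\Big(\Delta_A\Psi(x,j)\,S^+_\mu(x,-j)+\Delta_A\Psi(x,-j)\,S^-_{\mu-A}(x,j)\Big)dx\;.
\]
As in (\ref{EqProd}), the integrand is $\prec nE(y)^2P(z,c_A)$. Since $j^{-2}\prec(1+|y|)^{-2}$, the region where $|y|>n$ or $|x|>n^3$ contributes $\prec1$. On the remaining region, (\ref{EqTriv}) gives $S^-_{\mu-A}-S^-_\mu\prec E(y)$, and then the asserted bound.
\end{Proposition}

\section{Decay of oscillating sums}

\begin{lead}
For a single partition, the sums $S^\pm$ need not be small, since its beads may be arranged periodically modulo $e$. We show that the removal of nodes destroys such a pattern, at a speed that does not depend on $\lambda$.
\end{lead}

Fix $L$ with $\sqrt n\leq L\leq2n$. Let $\kappa$ be the maximum, over all $\mu$, of the number of addable or removable nodes with $|c_A|>L/2$. Such a node lies in a row or a column of length at least $L/2$. Hence
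\begin{equation}\label{EqKappa}
\kappa\leq Cn/L\;,\qquad\text{and}\quad\kappa=0\ \text{ if } L\geq2h\;.
\end{equation}

\subsection{The outer part}

\begin{Lemma}\label{LemOuter}
Let $(x,j)$ be admissible. The terms of $S^\pm_\mu(x,j)$ with $|x\pm k|>L$ have sum $\prec(1+|y|)E(y)(1+\kappa)$.

\rm
The partial sums of $g$ are bounded. By Abel summation and (\ref{EqTriv}), it suffices to bound the sum of $|\Psi(x'+1,j)+\Psi(x',j)|$ over the points $x'=x\pm k$ in question. By symmetry, we consider $x'>L$. At most $C\kappa$ of these points lie within distance $3$ of one of the at most $\kappa$ contents $c>L/2$ with $\sigma(c)\neq0$. For those, we use (\ref{EqTriv}).

At the others, we use $\Psi(x'+1,j)=-\Psi(x',j)\,G(v+\hf)/G(u+\hf)$, with $u,v$ formed from $x'$. On the segment from $v+\hf$ to $u+\hf$, we have
\[
\Big|\frac{G'}G(\zeta)\Big|=\Big|\sum_c\frac{\sigma(c)}{\zeta-c}\Big|\;\leq\;\frac C{x'}+\sum_{c>L/2}\frac{C|\sigma(c)|}{|x'-c|}\;=:\;X(x')\;,
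\]
because the signs in the part $c\leq L/2$ alternate. It follows that $\Psi(x'+1,j)+\Psi(x',j)\prec E(y)|j|X(x')$; if $|j|X(x')\geq1$, this holds by (\ref{EqTriv}). Finally, $\sum_{x'}X(x')\prec1+\kappa$.
\end{Lemma}

\subsection{The inner part}

Let $\tau_0:=n^{-4}$ and $b(\tau):=1-\exp(-\tau)$. Note that $\int_{\tau_0}^{\tau_0+t_1}b(\tau)^{-1}d\tau\prec1$.

\begin{Proposition}\label{PropInner}
Let $(a,j_0)$ be admissible, $y_0:=\Im j_0$ and $E_0:=E(y_0)$. Let $I\subseteq[-L,L]$ be an interval, and
\[
S_\mu:=\sum_{k\in\Z,\ a+k\in I}g(k)(-1)^k\Psi_\mu(a+k,j_0)\;.
\]
Then $S_\mu\prec E_0(1+L/e)$ for all $\mu$. For each $t\in[0,t_1]$, outside a negligible event,
\[
S_{\mu_t}\;\prec\;(1+|y_0|)\,E_0\,\Big(1+\sqrt{\frac L{e\,b(t+\tau_0)}}\;\Big)\;.
\]

\rm
The sum of $|g|$ over $e$ consecutive integers is at most $2$. With (\ref{EqTriv}), this gives the first assertion. It also settles the cases $e>L$ and $|y_0|>L$, which we now exclude.

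{\it Step 1. From the sum to an integral.}
For $1\leq l<e$, let $\omega_l:=2\pi l/e-\pi$, so that $2\cos(\omega_l/2)=2\sin(\pi l/e)>0$. Define
\[
\varphi_j(x):=\frac1e\sum_{l=1}^{e-1}\big(2\cos(\omega_l/2)\big)^{j-j_0}\exp\big(\ii\omega_l(x-a)\big)\;.
\]
Then
\[
\varphi_{j_0}(a+k)=g(k)(-1)^k\;,\qquad\varphi_j(x+\hf)+\varphi_j(x-\hf)=\varphi_{j+1}(x)\;.
\]
Since $e^{-1}\sum_l1/\sin(\pi l/e)\prec1$, Parseval's identity shows that for $|\alpha|\leq\hf$ and any $x_0\in\R$,
\begin{equation}\label{EqPhi}
\varphi_j\prec1\;,\qquad\int_{x_0}^{x_0+e}|\varphi_j|^2dx\prec1\;.
\end{equation}
We shall use the measure $dm(y):=L^2(L^2+y^2)^{-1}(1+|y|)^{\eps-1}dy$, for which
\[
\int dm\prec1\;,\qquad\int(L+\eta)^{1/2}\,dm\prec\sqrt L\;.
\]
Moving the endpoints of $I$ outwards by at most $e+1$ changes $S_\mu$ by $\prec E_0$. By (\ref{EqPhi}) and averaging over $e$ consecutive choices, we may thus assume that each endpoint $x_0$ lies in $a+\hf+\Z$ and satisfies
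\begin{equation}\label{EqEnd}
\int(L+\eta)^{1/2}\int_{x_0-1}^{x_0+1}|\varphi_{-1/2+\ii y}(x)|\,dx\,dm(y)\;\prec\;\sqrt{L/e}\;.
\end{equation}
Now $I\subseteq[-3L,3L]$. By (\ref{EqPhi}), $\int_I|\varphi_j|^2\prec L/e$ and $\int_I|\varphi_j|\prec L/\sqrt e$. Put
\[
f_\mu(j):=\frac1j\int_I\varphi_j(x)\Psi_\mu(x,j)\,dx\;.
\]
Its only possible pole is $j=0$. The residue $r_0=\int_I\varphi_0(x)\cos(\pi x)\,dx$ satisfies $r_0\prec e^{-1}\sum_l(\pi-|\omega_l|)^{-1}\prec1$.

Apply the Abel-Plana formula to $X(x)=\exp(\ii\omega_l(x-a))\Psi(x,j_0)$. It bounds the difference between $\sum_{a+k\in I}X(a+k)$ and $\int_IX$ by the sum, over both endpoints, of
\[
\int_\R\frac{|X(x_0+\ii\xi)|}{\exp(2\pi|\xi|)+1}\,d\xi\;.
\]
By (\ref{LemEst}), $X(x+\ii\xi)\prec E_0(1+|\xi|)^\eps\exp((\pi+|\omega_l|)|\xi|)$ for $x\in I$. So the formula applies, and the difference is $\prec E_0/(\pi-|\omega_l|)$. Averaging over $l$, we get
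\begin{equation}\label{EqSf}
S_\mu-j_0f_\mu(j_0)\prec E_0\;.
\end{equation}

{\it Step 2. A Mellin integral.}
For $\tau_0\leq\tau\leq\tau_0+t_1$ and $b=b(\tau)$, let
\begin{gather*}
K(j,\tau):=\Gamma(j_0-j)\exp(-j_0\tau)\,b^{\,j-j_0}\;,\qquad w(j):=\frac{L^2}{L^2-j^2}\;,\\
W_\mu(\tau):=\frac1{2\pi\ii}\int_{\Re j=-1/2}w(j)K(j,\tau)f_\mu(j)\,dj\;.
\end{gather*}
By Stirling's formula and $E(y)\leq E_0E(y-y_0)$, the decay of $\Gamma$ compensates the exponential growth of $\Psi$. The factor $w$ then justifies the differentiations and the shifts of paths below. On $\Re j=-\hf$, we get
\begin{equation}\label{EqKer}
|w(j)K(j,\tau)/j|\,E(y)\,dy\;\prec\;E_0\,b^{-1/2}\,dm(y)\;.
\end{equation}
Since $G$ is a convex combination of functions $(z-c)^{-1}$, we have $\int_I|G(z)|\,dx\prec1$. So (\ref{LemEst}) and Cauchy-Schwarz give
\begin{equation}\label{EqW}
W_\mu(\tau)\;\prec\;E_0b^{-1/2}\iint_I|\varphi_j|\,|G(z)|^{1/2}dx\,dm\;\prec\;E_0\sqrt{L/(eb)}\;.
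\end{equation}
For $\tau=\tau_0$, we move the path to $\Re j=\hf$. The new integral is $\prec E_0\tau_0^{1/2}n^{3/2}$. The pole $j=0$ contributes $-K(0,\tau_0)r_0\prec1$. The pole $j=j_0$ contributes $w(j_0)\exp(-j_0\tau_0)f_\mu(j_0)$, in which the first two factors are bounded away from zero. With (\ref{EqSf}), this yields
\begin{equation}\label{EqSW}
S_\mu\;\prec\;(1+|y_0|)\big(|W_\mu(\tau_0)|+E_0\big)\;.
\end{equation}

For $0\leq s\leq t$, put $\tau=t+\tau_0-s$. By Dynkin's formula,
\begin{equation}\label{EqDynkin}
W_{\mu_t}(\tau_0)=W_\lambda(t+\tau_0)+\int_0^t\big((\Lc-\partial_\tau)W\big)_{\mu_s}(\tau)\,ds+N_t\;,
\end{equation}
where $(N_s)_{s\leq t}$ is a martingale with jumps $\Delta_AW(\tau)$. By (\ref{EqW}) and (\ref{EqSW}), it suffices to show that the last two terms are $\prec E_0\sqrt{L/e}$ outside a negligible event.

{\it Step 3. The drift.}
By (\ref{LemGen}) and the recursion for $\varphi_j$,
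\[
\Lc f(j)=-jf(j)-f(j+1)-B(j)/(j+1)\;.
\]
Here $B(j)$ arises from shifting $I$ by $\pm\hf$. It is bounded by the integral of
\[
\big(|\varphi_j(x+\hf)|+|\varphi_j(x-\hf)|\big)\,|\Psi(x,j+1)|
\]
over the $x$ within distance $\hf$ of an endpoint. On the other hand,
\[
\partial_\tau K(j,\tau)=-jK(j,\tau)-K(j-1,\tau)\;.
\]
The terms with the factor $j$ cancel in $(\Lc-\partial_\tau)W$. In the term with $f(j+1)$, we substitute $j-1$ for $j$. In the term with $K(j-1,\tau)$, we move the path to $\Re j=\hf$, crossing only the pole of $f$. This gives
\begin{align*}
(\Lc-\partial_\tau)W\;=\;&-K(-1,\tau)\,r_0+\frac1{2\pi\ii}\int_{\Re j=1/2}\big(w(j)-w(j-1)\big)K(j-1,\tau)f(j)\,dj\\
&-\frac1{2\pi\ii}\int_{\Re j=-1/2}w(j)K(j,\tau)\frac{B(j)}{j+1}\,dj\;.
\end{align*}
We integrate these three terms over $s$. The first is $\prec b^{-1}$ and contributes $\prec1$. In the other two, the second argument of $\Psi$ has real part $\hf$, so that $\Psi\prec E(y)|G(z)|^{-1/2}$. Outside the event of (\ref{LemOcc}), Cauchy-Schwarz gives
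\[
\int_0^tb^{-1/2}|G_{\mu_s}(z)|^{-1/2}ds\prec(L+\eta)^{1/2}\qquad\text{for }|x|\leq4L\;.
\]
We have $w(j)-w(j-1)\prec|w(j-1)|/L$. So by (\ref{EqKer}), the second term contributes
\[
\prec\;\frac{E_0}L\int(L+\eta)^{1/2}\int_I|\varphi_j|\,dx\,dm\;\prec\;E_0\sqrt{L/e}\;.
\]
By (\ref{EqKer}) and (\ref{EqEnd}), the same bound holds for the third.

{\it Step 4. The martingale.}
By (\ref{EqKer}), (\ref{LemEst}) and Cauchy-Schwarz,
\[
|\Delta_AW|^2\prec\frac{E_0^2}b\Big(\iint_I|\varphi_j|\,|G(z)|^{1/2}P(z,c_A)\,dx\,dm\Big)^2\prec\frac{E_0^2}b\iint_I|\varphi_j|^2|G(z)|\,P(z,c_A)\,dx\,dm\;.
\]
The last inequality in (\ref{EqGb}) now gives $\sum_AR_A|\Delta_AW|^2\prec E_0^2L/(eb)$ for every $\mu$. So the real and the imaginary part of $N$ have predictable quadratic variation $\prec E_0^2L/e$.

To bound a single jump, we move the path in the definition of $W$ to $\Re j=-2\eps$, crossing no pole. There, $K(j,\tau)E(y)\prec E_0$ and $\Delta_A\Psi\prec E(y)P(z,c_A)$. Hence $\Delta_AW\prec E_0$. By Freedman's inequality, $N_t\prec E_0\sqrt{L/e}$ outside a negligible event.
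\end{Proposition}

Since $g$ is even, (\ref{PropInner}) applies to the inner parts of both $S^+$ and $S^-$. Together with (\ref{LemOuter}), we obtain

\begin{Corollary}\label{CorZ}
Let $(x,j)$ be admissible.
\begin{itemize}
\item[\rm(i)] For all $\mu$, we have $Z_\mu(x,j)\prec1+\kappa+L/e$.
\item[\rm(ii)] For each $t\in[0,t_1]$, outside a negligible event, $Z_{\mu_t}(x,j)\prec1+\kappa+\sqrt{L/(e\,b(t+\tau_0))}$.
\end{itemize}
\end{Corollary}

\section{Concentration}\label{SecConc}

\subsection{Degrees of random tableaux}

\begin{Theorem}\label{ThDeg}
Let $2\leq e\leq n$, and let $\bar x_e$ be the mean of $\deg_e$ over the standard $\lambda$-tableaux. For all but a negligible proportion of these tableaux,
\[
\deg_e\tb-\bar x_e\;\prec\;\min\big\{(n+nh/e)^{1/2},\;n^{5/6}e^{-1/3}\big\}\;.
\]

\rm
Let $N_t$ be the sum of $\delta(\mu,A)$ over the jumps of the chain up to time $t$. By (\ref{EqRec}), this is a martingale. If $\mu_{t_1}=\emptyset$, then $N_{t_1}=\deg_e\tb-\bar x_e$ by (\ref{EqG}). By (\ref{PropInc}) and (\ref{CorZ} i), its jumps are $\prec1+\kappa+L/e$.

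Consider the set of all pairs $(x,j)$ that occur in (\ref{PropInc}) for some content $c_A$. Give it the measure $dx\,dy$ on the two rectangles and $d\vartheta$ on the circles, so that its total measure is $O(n^4)$. Let $Y_t$ be the measure of the subset on which the estimate (\ref{CorZ} ii) fails at time $t$. By Fubini, $Y_t$ has negligible expectation. Then so has $n^3\int_0^{t_1}Y_t^2\,dt$, which is therefore at most $1$ outside a negligible event.

Since always $Z\prec n$ and $P\leq1$, (\ref{PropInc}) gives
\[
\max_A|\delta(\mu_t,A)|\;\prec\;1+\kappa+\sqrt{L/(e\,b(t+\tau_0))}+nY_t\;.
\]
As $\sum_AR_A\leq n$, we conclude that $\langle N\rangle_{t_1}\prec n(1+\kappa^2+L/e)$ outside a negligible event. By Freedman's inequality and $L\leq2n$, outside a negligible event,
\[
N_{t_1}\;\prec\;\sqrt n\,\big(1+\kappa+\sqrt{L/e}\,\big)\;.
\]
Now use (\ref{EqKappa}), once with $L=2h$ and once with $L=n^{2/3}e^{1/3}$. Both lie in $[\sqrt n,2n]$.
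\end{Theorem}

\subsection{Elementary divisors}

\begin{Theorem}\label{ThMain}
For all but a negligible proportion of the indices $\nu$, we have
\[
v_p(d_\nu)-m_p\;\prec\;\min\big\{(nh/p)^{1/2},\;n^{5/6}p^{-1/3}\big\}\qquad\text{for all primes }p\;.
\]

\rm
By (\ref{EqRange}), we may assume $p\leq h$. There are at most $n$ such primes, so we may treat them one at a time. Let $e$ run over the powers $p,p^2,\dots$ that do not exceed $n$; for larger $e$, the degree vanishes. Let $T_e$ be the bound of (\ref{ThDeg}), including its logarithmic factor, and let $T:=\sum_eT_e$. Then $T+1$ is $\prec$ the asserted bound.

By (\ref{ThMinors}), $m_p=\sum_e\bar x_e$. Apply (\ref{ThMinors}) to $\phi(x):=\max\{0,|x-m_p|-T\}$. We obtain
\[
\frac1{n_\lambda}\sum_\nu\phi(v_p(d_\nu))\;\leq\;\frac1{n_\lambda}\sum_\nu\phi(x_\nu)\;\leq\;\sum_e\frac1{n_\lambda}\sum_\tb\max\{0,|\deg_e\tb-\bar x_e|-T_e\}\;.
\]
Since $|\deg_e\tb|\leq n^2$, the right hand side is negligible by (\ref{ThDeg}). The left hand side bounds the proportion of $\nu$ with $|v_p(d_\nu)-m_p|\geq T+1$.
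\end{Theorem}

\begin{Corollary}\label{CorGroup}
Let $d=\prod_pp^{\lfloor m_p\rfloor}$. For the indices $\nu$ of {\rm(\ref{ThMain})}, we have
\[
\log\frac{\operatorname{lcm}(d_\nu,d)}{\gcd(d_\nu,d)}\;\leq\;Cn\big(\log\log n+\log(h^2/n)\big)\;.
\]

\rm
The left hand side is at most $\sum_{p\leq h}(1+|v_p(d_\nu)-m_p|)\log p$. Let $C_0$ be the exponent of $\log n$ in (\ref{ThMain}), and let $X:=nh^{-1}(\log n)^{-2C_0}$. By (\ref{ThMain}) and Chebyshev's estimate, the primes $p\leq X$ contribute $O((\log n)^{C_0}\sqrt{nhX})=O(n)$. By (\ref{EqRange}) and Mertens' estimate, the primes $X<p\leq h$ contribute $O(n+n\log(h/X))$.
\end{Corollary}

\begin{Example}\label{ExStair}\rm
If $\lambda=\lambda'$, then $d_\nu d_{n_\lambda+1-\nu}=H$, and so $m_p=v_p(H)/2$. For instance, let $\lambda=(m,m-1,\dots,1)$ and let $p$ be a fixed odd prime. Then $d_1=1$ by \cite[10.4]{J}, and $d_{n_\lambda}=H$. The hook length $2i-1$ occurs $m+1-i$ times, so $v_p(H)=n/(p-1)+O(\sqrt n\log n)$. Thus the valuations of the elementary divisors run from $0$ to about $n/(p-1)$, but all except a negligible proportion of them equal
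\[
\frac n{2(p-1)}+O\big(n^{3/4}(\log n)^C\big)\;.
\]
\end{Example}

\section{Miscellanea: the middle jump}

Let $\lambda=\lambda'\neq(1)$, so that $n_\lambda$ is even. Let $H_0$ be the product of the hook lengths on the main diagonal. Write $d_-:=d_{n_\lambda/2}$ and $d_+:=d_{n_\lambda/2+1}$. It is shown in \cite[\S6.1]{KN} that $H_0d_-/d_+$ is a rational square, and conjectured that it is an integer. The endomorphism $\beta$ below is taken from there.

\begin{Proposition}\label{PropSym}
The quotient $d_+/d_-$ divides $H_0$.

\rm
The dual of $S^\lambda$ is isomorphic to its twist by the sign. So the form yields an endomorphism $\beta$ of the abelian group $S^\lambda$, with elementary divisors $d_\nu$, that commutes with even and anticommutes with odd permutations.

The restriction of $S^\lambda_\C$ to the alternating group is the sum of two nonisomorphic simple modules, which are exchanged by the odd permutations. So $\beta$ acts on them by scalars $\theta$ and $-\theta$. Now $\theta^2$ is an integer, and $|\det\beta|=H^{n_\lambda/2}$. Hence $\beta^2=\theta^2=\pm H$.

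Let $w$ be a permutation whose cycle lengths are the diagonal hook lengths. It is even, and the two characters differ at $w$ by a square root of $\pm H_0$ \cite[2.5.13]{JK}. Therefore
\[
\operatorname{tr}(w\beta)^2=\pm HH_0=\pm d_-d_+H_0\;.
\]
Choose a basis $(x_\nu)$ of $S^\lambda$ such that $(d_\nu x_\nu)$ is a basis of $S^\lambda\beta$. The map $w\beta$ sends $S^\lambda$ to $S^\lambda\beta$, so its $\nu$th diagonal entry is divisible by $d_\nu$. It sends $S^\lambda\beta$ to $HS^\lambda$, so this entry is also divisible by $H/d_\nu=d_{n_\lambda+1-\nu}$. One of these two numbers is a multiple of $d_+$. Hence $d_+$ divides the trace, and $d_+^2$ divides $d_-d_+H_0$.
\end{Proposition}

\end{document}
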